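\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

\def\ud{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bo}{B^{1}_{\infty,1}}
\newcommand{\Bz}{B^{0}_{\infty,1}}
\newcommand{\Lip}{{\rm Lip}}
\allowdisplaybreaks

\begin{document}

\title{Strong ill-posedness and an exact solvability criterion\\ for the Camassa-Holm equation in $B^{1}_{\infty,1}(\mathbb{R})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guo, Ye and Yin proved norm inflation at the origin for the Camassa-Holm equation in $\Bo(\R)$. We determine exactly which data have a solution in this space. If $u_0\in\Bo$ and $u_{0x}^2\in\Bz$, the solution stays in $\Bo$ throughout its Lipschitz lifespan. If $u_{0x}^2\notin\Bz$, it lies in $\Bo$ at no nonzero time of that lifespan. A two-sided estimate gives the optimal rate of norm inflation, and inflation occurs at every datum. We also characterize the sequences of data along which solutions converge. For generic data in $\Bo$, the conservative solution belongs to $B^1_{\infty,r}$ on no interval, for no $r<\infty$ and at no time $t\neq0$, even after wave breaking. The size of this loss is optimal.
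\end{abstract}

\section{Introduction}

We study the Camassa-Holm (CH) equation \cite{ch} on the line,
\begin{equation*}
u_t-u_{xxt}+3uu_{x}=2u_{x}u_{xx}+uu_{xxx},
\end{equation*}
whose Cauchy problem we always understand in the nonlocal form
\begin{equation}\label{ch}
\left\{\begin{array}{l}
u_t+uu_x+\mathcal P_x=0,\qquad \mathcal P=\frac12e^{-|x|}*\big(u^2+\frac12u_x^2\big),\\[2pt]
u(0,x)=u_0(x).
\end{array}\right.
\end{equation}
This shallow water model has a Lax pair \cite{ch}, and its smooth solutions can break in finite time \cite{ce}. Solutions of finite energy have a global conservative continuation \cite{bc,hr}.

The theory in Besov spaces began with Danchin \cite{d1,d2}. On the critical line, \eqref{ch} is locally well-posed in $B^{1+1/p}_{p,1}$ for $p<\infty$ \cite{yyg}, and norm inflation occurs in $B^{1+1/p}_{p,r}$ for $1\le p\le\infty$ and $r>1$ \cite{glmy}. Critical Triebel-Lizorkin spaces are treated in \cite{zy,sy}, and $C^1$ or Lipschitz data in \cite{mi,lp,lps}. For the endpoint $\Bo$, Guo, Ye and Yin introduced the set
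$$A=\{f\in\Bo(\R):\ f_x^2\in\Bz(\R)\}$$
and obtained two results.

\begin{theo}[See \cite{gyy}]\label{old1}
For every large $N$ there is a smooth $u_0$ with $\|u_0\|_{\Bo}\le CN^{-1/10}$ whose solution satisfies $\|u(t_0)\|_{\Bo}\ge\ln N$ at some time $t_0\in[0,2N^{-1/2}]$.
\end{theo}

\begin{theo}[See \cite{gyy}]\label{old2}
For every $u_0\in A$ there is $T>0$ such that \eqref{ch} is uniquely solvable in $C([0,T];\Bo)\cap C^1([0,T];\Bz)$.
\end{theo}

Norm inflation was later proved in $B^1_{p,1}\cap C^{0,1}$ for $p>2$ \cite{lygz}, for the Novikov equation \cite{lyz1}, and on the torus \cite{lyz2}. These results concern sequences of data that tend to zero. They do not exhibit a datum without a solution, which is the strong form of ill-posedness established by Bourgain and Li \cite{bl} for the Euler equations. This leaves the following question.

\medskip
\noindent\textbf{Problem.} {\it For which $u_0\in\Bo$ does \eqref{ch} have a solution in $\Bo$? For the other data, how much regularity can be lost, and does it ever return?}
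\medskip

Let $C_u$ be the space of bounded uniformly continuous functions on $\R$, and let $C^1_u=\{f\in C_u:f'\in C_u\}$ with the norm $\|f\|_\Lip=\|f\|_\infty+\|f'\|_\infty$. Then $\Bo\hookrightarrow C^1_u$. A \emph{Lipschitz solution} is a distributional solution of \eqref{ch} that is locally bounded in time with values in $W^{1,\infty}$. In Section 2 we show that each $u_0\in C^1_u$ has a unique Lipschitz solution on a maximal open interval $I(u_0)\ni0$, and we construct its conservative continuation to all $t\in\R$. Both are denoted by $u$. The norm of a function that does not belong to the space in question is $+\infty$, and $[0,t]$ means $[t,0]$ when $t<0$.

Our first theorem answers the first part of the problem.

\begin{theo}\label{main}
Let $u_0\in\Bo(\R)$ and $I=I(u_0)$. The following are equivalent:
\begin{itemize}
\item[{\rm(1)}] $u_{0x}^2\in\Bz$;
\item[{\rm(2)}] $u(t)\in\Bo$ for at least one $t\in I\setminus\{0\}$;
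\item[{\rm(3)}] $u\in C(I;\Bo)\cap C^1(I;\Bz)$ and $u_x^2\in C(I;\Bz)$.
\end{itemize}
In particular, if $u_0\notin A$, then \eqref{ch} has no solution in $L^\infty(0,T;\Bo)$ for any $T>0$. Moreover, if $t\in I\setminus\{0\}$ and $|t|\sup_{s\in[0,t]}\|u(s)\|_\Lip\le L$, then
\begin{equation}\label{two}
C_L^{-1}|t|\,\|u_{0x}^2\|_{\Bz}-\|u_0\|_{\Bo}\le\|u(t)\|_{\Bo}\le C_L\Big(|t|\,\|u_{0x}^2\|_{\Bz}+\|u_0\|_{\Bo}\Big),
\end{equation}
where $C_L$ depends only on $L$.
\end{theo}

Thus the converse of Theorem \ref{old2} holds. Also, the existence time obtained in \cite{gyy} shrinks as $\|u_{0x}^2\|_{\Bz}$ grows, whereas the true lifespan is the Lipschitz one. Continuous dependence obeys the same criterion.

\begin{theo}\label{well}
Let $u_0\in A$ and $u_0^n\to u_0$ in $\Bo$. The following are equivalent:
\begin{itemize}
\item[{\rm(1)}] $(u^n_{0x})^2\to u_{0x}^2$ in $\Bz$;
\item[{\rm(2)}] $u^n(t)\to u(t)$ in $\Bo$ for at least one $t\in I(u_0)\setminus\{0\}$;
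\item[{\rm(3)}] $u^n(t)\to u(t)$ in $\Bo$ and $u^n_x(t)^2\to u_x(t)^2$ in $\Bz$, locally uniformly in $t\in I(u_0)$.
\end{itemize}
Hence \eqref{ch} is locally well-posed in the sense of Hadamard in $A$, equipped with the metric
$\|f-g\|_{\Bo}+\|f_x^2-g_x^2\|_{\Bz}$.
\end{theo}

The next theorem is our strengthening of Theorem \ref{old1}. Its second part holds for all real times, before and after wave breaking.

\begin{theo}\label{ill}
Let $X=\Bo(\R)$ or $X=\Bo(\R)\cap H^1(\R)$.
\begin{itemize}
\item[{\rm(1)}] For every $u_0\in X$ there are smooth $u_0^n\in A$ with $u_0^n\to u_0$ in $X$ such that, for every compact $I_0\subset I(u_0)$,
$$\inf\big\{\|u^n(t)\|_{\Bo}:\ t\in I_0,\ |t|\ge1/n\big\}\longrightarrow\infty.$$
\item[{\rm(2)}] Let $\gamma_N\ge1$ be any sequence with $\gamma_N=o(N)$. There is a dense $G_\delta$ set $\mathcal G\subset X$ with the following property. If $u_0\in\mathcal G$, $t\in\R\setminus\{0\}$, and $f$ is a bounded continuous function that agrees with $u(t)$ on some nonempty open interval, then
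\begin{equation}\label{loss}
\limsup_{N\to\infty}\frac1{\gamma_N}\sum_{j\le N}2^j\|\Delta_jf\|_\infty=\infty.
\end{equation}
\end{itemize}
\end{theo}

\begin{rema}
If $f\in B^1_{\infty,r}$ with $1\le r<\infty$, the sum in \eqref{loss} is $O(N^{1-1/r})$. Taking $\gamma_N=1+N/\ln(N+2)$, we see that a generic solution belongs to none of these spaces, on any interval, at any $t\ne0$. The restriction $\gamma_N=o(N)$ is optimal: for $t\in I(u_0)$ we have $u(t)\in C^1_u$, so $2^j\|\Delta_ju(t)\|_\infty\to0$ and the sum is $o(N)$.
\end{rema}

For an arbitrary datum outside $A$, we can also decide whether the regularity returns.

\begin{theo}\label{late}
Let $u_0\in\Bo\setminus A$ and $\mathcal T=\{t\in\R:u(t)\in\Bo\}$.
\begin{itemize}
\item[{\rm(1)}] The set $\mathcal T$ has no accumulation point in $\R$.
\item[{\rm(2)}] If $u_0(x)\to0$ as $|x|\to\infty$, then $\mathcal T=\{0\}$.
\item[{\rm(3)}] The decay assumption cannot be dropped: $\mathcal T\neq\{0\}$ for some $u_0\in\Bo\setminus A$.
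\end{itemize}
\end{theo}

Finally, we obtain the best possible statements in terms of the sizes of the dyadic blocks.

\begin{coro}\label{size}
{\rm(1)} Let $(\alpha_j)_{j\ge-1}$ be nonnegative and summable. Every $u_0$ with $2^j\|\Delta_ju_0\|_\infty\le\alpha_j$ for all $j$ has a local solution in $C([0,T];\Bo)$ if and only if $\sum_jj\alpha_j^2<\infty$.

{\rm(2)} There is $c>0$ such that, uniformly in $N\ge1$, $\varepsilon>0$ and $|t|\le c/\varepsilon$,
$$\sup\big\{\|u(t)\|_{\Bo}:\ \|u_0\|_{\Bo}\le\varepsilon,\ \Delta_ju_0=0\text{ for }j>N\big\}\approx\varepsilon+|t|\varepsilon^2N.$$
\end{coro}

\begin{rema}
The logarithmic condition used for well-posedness in \cite{gyy} is $\alpha\in\ell^1$ together with $\sup_jj\alpha_j<\infty$, which is strictly stronger than the condition in {\rm(1)}. For the parameters $\varepsilon=N^{-1/10}$ and $t=N^{-1/2}$ of Theorem \ref{old1}, part {\rm(2)} replaces $\ln N$ by the sharp value $N^{3/10}$.
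\end{rema}

The proofs do not use an expansion in small time. We write the Jacobian of the flow as $z^2$, so that $z$ solves a linear second order equation along each characteristic. This variable was used for the CH equation by Lee \cite{lee}; see also \cite[Section 4.2]{lyy}. The coefficient of that equation is one derivative smoother than $u_{0x}$. Freezing it on a short interval shows that the averages of $u_x(t)$ are governed by a quadratic polynomial in $u_{0x}$ (Lemma \ref{key}). The quadratic coefficient does not vanish for $t\in I(u_0)\setminus\{0\}$. After wave breaking it may vanish, and we use the Lax pair to show that it cannot vanish on a whole interval if $u_{0x}$ is nowhere $C^1$ (Lemma \ref{lax}).

Section 2 contains the tools and the freezing lemma. Section 3 proves Theorems \ref{main} and \ref{well}. Section 4 proves Corollary \ref{size} and Theorems \ref{ill} and \ref{late}.

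\section{Preliminaries}

\subsection{Besov spaces and local averages}

We use the nonhomogeneous dyadic blocks $\Delta_j$, $j\ge-1$, of \cite{book}, and $S_j=\sum_{k<j}\Delta_k$. For $j\ge0$ we have $\Delta_j=\varphi(2^{-j}D)$, where $\varphi(\zeta)$ is supported in $\frac34\le|\zeta|\le\frac83$ and equals $1$ for $\frac43\le|\zeta|\le\frac32$. The norm of $B^s_{\infty,r}$ is $\|(2^{js}\|\Delta_jf\|_\infty)_j\|_{\ell^r}$. From \cite[Chapter 2]{book} we need Bernstein's inequalities, the equivalence $\|f\|_{\Bo}\approx\|f\|_\infty+\|f'\|_{\Bz}$, and Bony's decomposition with its paraproduct estimate:
\begin{equation}\label{bony}
f^2=2T_ff+\sum_{|j-k|\le1}\Delta_jf\,\Delta_kf,\qquad\|T_ff\|_{\Bz}\le C\|f\|_\infty\|f\|_{\Bz}.
\end{equation}

Let $f=F'$, where $F$ is continuous and grows at most linearly. For a compact interval $K$, the symbol $\int_Kf$ denotes the increment of $F$ over $K$. For a compact interval $J$ of positive length and $j\in\mathbb Z$, put
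$$f_J=\frac1{|J|}\int_Jf,\qquad D(f,J)=\sup_{K\subset J}\Big|\int_K(f-f_J)\Big|,\qquad d_j(f)=2^j\sup_{|J|\le2^{-j}}D(f,J),$$
where $K$ runs over subintervals. Both $D(\cdot,J)$ and $d_j$ are seminorms that vanish on constants. For every constant $c$ we have $D(f,J)\le2\sup_{K\subset J}|\int_K(f-c)|$. Hence
\begin{equation}\label{Dbasic}
D(f,J)\le\min\big\{4\|F\|_{L^\infty(J)},\ 2|J|\,\|f\|_{L^\infty(J)},\ 2|J|^2\|f'\|_{L^\infty(J)}\big\}.
\end{equation}
In particular $d_j(f)\le2\|f\|_\infty$, and for any $x_*\in J$,
\begin{equation}\label{freeze}
\big|D(gf,J)-|g(x_*)|D(f,J)\big|\le2\|g'\|_\infty\|f\|_\infty|J|^2.
\end{equation}

The following lemma is a version of the classical description of Besov spaces by local polynomial approximation (see \cite{tr}). We prove it in the form that we need.

\begin{lemm}\label{osc}
For $f$ as above and $j\ge0$,
\begin{equation}\label{dj}
d_j(f)\le C\sum_{k\ge-1}2^{-|j-k|}\|\Delta_kf\|_\infty.
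\end{equation}
For $f\in L^\infty$,
\begin{equation}\label{norm}
\|f\|_{\Bz}\approx\|f\|_\infty+\sum_{j\ge0}d_j(f).
\end{equation}
\end{lemm}

\begin{proof}
Since $S_NF\to F$ pointwise, $\int_Kf=\sum_k\int_K\Delta_kf$. Apply to $\Delta_kf$ the third bound in \eqref{Dbasic} if $k\le j$, and the first if $k>j$. Bernstein's inequalities then give \eqref{dj}, and thus one half of \eqref{norm}.

Conversely, fix $x\in\R$ and $k\ge0$. Let $J_j$ be the interval of length $2^{-j}$ centered at $x$, and let $\ell_j$ be the affine function equal to $F$ at its endpoints. Then $|F-\ell_j|\le2^{-j}d_j(f)$ on $J_j$. For $j\le k$, the affine function $\ell_k-\ell_j$ is bounded by $2^{-j}d_j(f)$ at the endpoints of $J_k$, hence by $2^{k-2j}d_j(f)$ on $J_j$. So $|F-\ell_k|\le2^{k-2j+1}d_j(f)$ on $J_j$. The kernel $\kappa_k=2^{2k}\check\varphi'(2^k\cdot)$ annihilates affine functions, and therefore $\Delta_kf(x)=\kappa_k*(F-\ell_k)(x)$. We have $\|\kappa_k\|_{L^1}\le C2^k$ and $\int_{|s|\ge2^{-j-2}}|\kappa_k|\le C2^{k-3(k-j)}$. Splitting $\R$ into $J_k$ and the sets $J_j\setminus J_{j+1}$ with $j<k$ gives
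$$\|\Delta_kf\|_\infty\le C\sum_{j\le k}2^{j-k}d_j(f)\le C2^{-k}\|f\|_\infty+C\sum_{0\le j\le k}2^{j-k}d_j(f).$$
Summation over $k$ completes the proof.
\end{proof}

We record two consequences. First, \eqref{freeze} and \eqref{norm} give
\begin{equation}\label{mult}
\|gf\|_{\Bz}\le C\|g\|_\Lip\|f\|_{\Bz}.
\end{equation}
Second, suppose that $f_n\to f$ in $L^\infty$. Since each $d_j$ is a continuous seminorm on $L^\infty$, \eqref{norm} and Fatou's lemma give
\begin{equation}\label{tail}
f\in\Bz\ \text{ and }\ f_n\to f\text{ in }\Bz\quad\Longleftrightarrow\quad\lim_{N\to\infty}\limsup_{n\to\infty}\sum_{j\ge N}d_j(f_n)=0.
\end{equation}

\subsection{Lagrangian variables}

This subsection adapts the constructions of \cite{hr,lee}. We give the proofs because our data need not decay. From now on $q=u_{0x}$. Consider the system
\begin{equation}\label{sys}
y_t=U,\quad U_t=-Q,\quad z_t=w,\quad w_t=Vz,\qquad(y,U,z,w)|_{t=0}=(\xi,u_0,1,\tfrac12q),
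\end{equation}
where $V=\frac12(U^2-P)$ and
\begin{align*}
P(\xi)&=\frac12\int_\R e^{-{\rm sgn}(\xi-\eta)(y(\xi)-y(\eta))}(U^2z^2+2w^2)(\eta)\,\ud\eta,\\
Q(\xi)&=-\frac12\int_\R{\rm sgn}(\xi-\eta)\,e^{-{\rm sgn}(\xi-\eta)(y(\xi)-y(\eta))}(U^2z^2+2w^2)(\eta)\,\ud\eta.
\end{align*}

\begin{prop}\label{glob}
Let $Y=C^1_u\times C^1_u\times C_u\times C_u$. For $u_0\in C^1_u$, the system \eqref{sys} has a unique solution $(y-\xi,U,z,w)\in C^1(\R;Y)$. It depends continuously on $(t,u_0)$. With $h=U^2z^2+4w^2$, it satisfies
\begin{equation}\label{con}
y_\xi=z^2,\qquad U_\xi=2zw,\qquad P_\xi=Qz^2,\qquad h_t=(U^3-2PU)_\xi.
\end{equation}
\end{prop}

\begin{proof}
After $e^{-|\xi-\eta|}$ is factored out, the exponential kernel involves only the bounded function $y-\xi$. So the right side of \eqref{sys} is Lipschitz on bounded subsets of $(L^\infty)^4$. The same holds in $Y$, because
$$P_\xi=Qy_\xi,\qquad Q_\xi=Py_\xi-U^2z^2-2w^2.$$
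This gives local existence, uniqueness and continuous dependence. Next,
$$(y_\xi-z^2)_t=U_\xi-2zw,\qquad(U_\xi-2zw)_t=-P(y_\xi-z^2),$$
and both quantities vanish at $t=0$. The first three identities in \eqref{con} follow. Both sides of the fourth equal $6U^2zw-2UQz^2-4Pzw$.

To prove global existence, let $R\ge2$ and $\rho(x)=1/\cosh((x-x_0)/R)$. Then $|\rho'|\le\rho/R$ and $\rho(x)\ge e^{-|x-x_0|}$. Put $E_{x_0}(t)=\int\rho(y)h\,\ud\xi$ and $E=\sup_{x_0}E_{x_0}$. Choosing $x_0=y(t,\xi)$ and using the monotonicity of $y$, we find
$$U^2(t,\xi)\le\int_\R|(\rho(y)U^2)_\eta|\,\ud\eta\le2E(t),\qquad|Q|\le P\le\tfrac12E(t).$$
Since $\rho(x)\le\rho(x')e^{|x-x'|/2}$, Fubini's theorem gives $\int\rho(y)Pz^2\,\ud\xi\le2E_{x_0}$ for every $x_0$. By \eqref{con},
$$|E_{x_0}'|=\Big|\int_\R\rho'(y)\,U\,(4w^2+2Pz^2)\,\ud\xi\Big|\le8R^{-1}E^{3/2}.$$
As $E(0)\le\pi R\|u_0\|_\Lip^2$, the function $E$ stays bounded while $|t|\|u_0\|_\Lip\le cR^{1/2}$, with $c>0$ absolute. Since $R$ is arbitrary, $U,P,Q$ are bounded on bounded time intervals. Then so are $y-\xi,z,w$ by \eqref{sys}, and $y_\xi,U_\xi$ by \eqref{con}. Thus the solution is global.
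\end{proof}

The map $y(t,\cdot)$ is nondecreasing and onto, and $U$ is constant on each interval where $y$ is. We define the \emph{conservative solution} by $u(t,y(t,\xi))=U(t,\xi)$. Then $u(t)\in L^\infty\cap H^1_{\rm loc}$, and
\begin{equation}\label{slope}
u_x(t,y(t,\xi))=\frac{2w}{z}(t,\xi)\qquad\text{wherever }z(t,\xi)\ne0.
\end{equation}
The zeros of $z(\cdot,\xi)$ are simple. Hence for a.e.\ $t$ the function $z(t,\cdot)$ is nonzero a.e., and then $P=\mathcal P\circ y$ and $Q=\mathcal P_x\circ y$. Differentiating $\int u\phi\,\ud x=\int U\phi(t,y)z^2\,\ud\xi$ in time, for a test function $\phi$, shows that $u$ solves \eqref{ch} in distributions. If $u_0\in H^1$, then $(y,U,\int_{-\infty}^\xi h)$ solves the system of \cite{hr}, so $u$ is the usual conservative solution.

Let $a(t,\xi)$ and $b(t,\xi)$ be the solutions of $\psi_{tt}=V\psi$ with $(a,a_t)=(1,0)$ and $(b,b_t)=(0,1)$ at $t=0$. Since $V\in C(\R;C^1_u)$, they belong to $C^2(\R;C^1_u)$. By linearity and the constancy of the Wronskian,
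\begin{equation}\label{ab}
z=a+\tfrac12bq,\qquad w=a_t+\tfrac12b_tq,\qquad zb_t-wb=1.
\end{equation}

\begin{lemm}\label{lip}
For $u_0\in C^1_u$, let $I(u_0)$ be the component of $0$ in the set $\{t:\inf_\xi z(t,\xi)>0\}$.
\begin{itemize}
\item[{\rm(1)}] The set $\{(t,u_0):t\in I(u_0)\}$ is open in $\R\times C^1_u$, and $(t,u_0)\mapsto u(t)\in C^1_u$ is continuous on it.
\item[{\rm(2)}] If a Lipschitz solution with datum $u_0$ exists on a compact interval $I_0\ni0$, then $I_0\subset I(u_0)$ and this solution is $u$.
\item[{\rm(3)}] On $I(u_0)$, the function $m(t)=\|u(t)\|_\Lip$ satisfies $|m(t)-m(s)|\le C|\int_s^tm^2|$. There is $c_0>0$ such that $|t|m(0)\le c_0$ implies $t\in I(u_0)$ and $\frac12m(0)\le m(t)\le2m(0)$.
\item[{\rm(4)}] For any $t\in\R$, the function $u(t)$ is Lipschitz if and only if $\inf_\xi|z(t,\xi)|>0$.
\end{itemize}
\end{lemm}

\begin{proof}
(1) Use Proposition \ref{glob}, the formulas $u=U\circ y^{-1}$ and $u_x=(2w/z)\circ y^{-1}$, and the uniform continuity of $U$ and $w/z$.

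(2) By the equation, a Lipschitz solution $v$ is Lipschitz in $(t,x)$. In this paragraph let $y$ be its flow, $\mathcal P$ its pressure and $U=v\circ y$. The map $(t,\xi)\mapsto(t,y)$ is bi-Lipschitz, so the chain rule holds a.e.\ and gives
$$y(t,\xi)=\xi+tu_0(\xi)-\int_0^t(t-s)\mathcal P_x(s,y(s,\xi))\,\ud s.$$
Differentiate in $\xi$ and use $\mathcal P_{xx}=\mathcal P-v^2-\frac12v_x^2$ and $y_{\xi t}=(v_x\circ y)y_\xi$. For a.e.\ $\xi$ we get
$$y_{\xi tt}=(U^2-\mathcal P\circ y)y_\xi+\frac{y_{\xi t}^2}{2y_\xi},\qquad y_\xi(0)=1,\quad y_{\xi t}(0)=q.$$
Thus $z=\sqrt{y_\xi}$, which has a positive lower bound, satisfies $z_{tt}=\frac12(U^2-\mathcal P\circ y)z$. With $w=z_t$, a change of variables gives $\mathcal P\circ y=P$ and $\mathcal P_x\circ y=Q$. So $(y-\xi,U,z,w)$ is a bounded solution of the integral form of \eqref{sys}. By Gronwall's inequality in $(L^\infty)^4$, it is the solution of Proposition \ref{glob}.

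(3) We have $U_t=-Q$ and $(2w/z)_t=U^2-P-\frac12(2w/z)^2$, with $|Q|\le P\le m^2$. This proves the inequality. The rest follows by a continuity argument, because
\begin{equation}\label{jac}
z^2(t,\xi)=\exp\int_0^tu_x(s,y(s,\xi))\,\ud s,\qquad t\in I(u_0).
\end{equation}

(4) The Wronskian in \eqref{ab} shows that $|z|+|w|$ has a positive lower bound at time $t$. If $u(t)$ is Lipschitz, then by \eqref{slope} so does $|z|$ on the set $\{z\ne0\}$. This set is therefore open and closed, and it is nonempty since $y$ is onto. The converse follows from \eqref{slope}.
\end{proof}

\subsection{The slope on a transported interval}

\begin{lemm}\label{key}
Let $u_0\in C^1_u$, $t\in\R$ and $\Lambda\ge1$. Suppose that $\|q\|_\infty$ and the norms $\|\cdot\|_\Lip$ of $a,b,a_t,b_t$ at time $t$ are at most $\Lambda$. Let $J$ be a compact interval on which $|z(t,\cdot)|\ge1/\Lambda$. Then there is $\xi_*\in J$ such that
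\begin{equation}\label{keyest}
\Big|D\big(u_x(t),y(t,J)\big)-\Big|\frac{b}{2z}(t,\xi_*)\Big|\,D(q^2,J)\Big|\le C_\Lambda\big(D(q,J)+|J|^2\big).
\end{equation}
\end{lemm}

\begin{proof}
We omit $t$. Let $\sigma$ be the mean of $u_x$ over $y(J)$, and put $G=z(2w-\sigma z)=U_\xi-\sigma y_\xi$. For each interval $K\subset J$,
$$\int_{y(K)}(u_x-\sigma)\,\ud x=\int_KG\,\ud\xi.$$
In particular $G_J=0$, and $D(u_x,y(J))=D(G,J)$.

By the mean value theorem, $\sigma=(2w/z)(\xi_*)$ for some $\xi_*\in J$. Mark values at $\xi_*$ with a star, and let $r=q-q_*$. On $J$, \eqref{ab} gives
$$z=z_*+\tfrac12b_*r+O(|J|),\qquad w=w_*+\tfrac12(b_t)_*r+O(|J|),$$
with constants depending only on $\Lambda$. By the choice of $\xi_*$ and the Wronskian identity,
$$2w-\sigma z=\Big((b_t)_*-\frac{w_*b_*}{z_*}\Big)r+O(|J|)=\frac r{z_*}+O(|J|).$$
Consequently
$$G=r+\frac{b_*}{2z_*}r^2+O(|J|)=\frac{b_*}{2z_*}q^2+\Big(1-\frac{b_*q_*}{z_*}\Big)q+\text{constant}+O(|J|).$$
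Apply the seminorm $D(\cdot,J)$, and use \eqref{Dbasic} for the error term.
\end{proof}

This yields a criterion that is valid at all times.

\begin{prop}\label{all}
Let $u_0\in\Bo$ and $t\in\R$. Then $u(t)\in\Bo$ if and only if $\inf_\xi|z(t,\xi)|>0$ and $b(t,\cdot)q^2\in\Bz$.
\end{prop}

\begin{proof}
By Lemma \ref{lip}(4) we may assume $\inf|z(t,\cdot)|>0$. Then $y(t,\cdot)$ and its inverse have Lipschitz constants at most $2^\nu$ for some integer $\nu\ge0$. By \eqref{freeze} we have $|b(t,\xi_*)|D(q^2,J)=D(bq^2,J)+O(|J|^2)$. Hence \eqref{keyest} gives
\begin{align*}
d_{j+\nu}(u_x(t))&\le C\big(d_j(bq^2)+d_j(q)+2^{-j}\big),\\
d_{j+\nu}(bq^2)&\le C\big(d_j(u_x(t))+d_j(q)+2^{-j}\big).
\end{align*}
Sum over $j\ge0$ and use \eqref{norm}.
\end{proof}

\section{Well-posedness}

Within the Lipschitz lifespan, the coefficient in \eqref{keyest} is comparable to $|t|$. This leads to the following estimates.

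\begin{lemm}\label{scale}
Let $u_0\in C^1_u$, $t\in I(u_0)$ and $M=\sup_{s\in[0,t]}\|u(s)\|_\Lip$, and suppose that $|t|M\le L$. There are $C$ and an integer $\nu\ge0$, depending only on $L$, such that for all $j\ge0$,
\begin{align}
d_{j+\nu}(u_x(t))&\le C\big(|t|\,d_j(q^2)+d_j(q)+2^{-j}M\big),\label{up}\\
|t|\,d_{j+\nu}(q^2)&\le C\big(d_j(u_x(t))+d_j(q)+2^{-j}M\big).\label{down}
\end{align}
\end{lemm}

\begin{proof}
The statement is invariant under the symmetry $u(t,x)\mapsto\mu u(\mu t,x)$, $\mu>0$. So we may assume $M=1$ and $|t|\le L$. By \eqref{jac}, $e^{-L}\le z^2\le e^L$ on $[0,t]\times\R$. We also have $|U|\le1$, $|2w|\le z$ and $|Q|\le P\le1$ there, so \eqref{con} bounds $\|V\|_\Lip$ in terms of $L$. By Gronwall's inequality, Lemma \ref{key} applies to every interval with $\Lambda=\Lambda(L)$. The Wronskian identity says that $(b/z)_t=z^{-2}$. Hence
$$e^{-L}|t|\le\Big|\frac bz(t,\xi)\Big|=\Big|\int_0^t\frac{\ud s}{z^2(s,\xi)}\Big|\le e^L|t|.$$
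Both inequalities now follow from \eqref{keyest}, with any $\nu$ such that $2^\nu\ge e^L$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorems \ref{main} and \ref{well}}]
\emph{Step 1: the two-sided estimate.} Lemma \ref{lip}(3) and Gronwall's inequality give $M\le e^{CL}\|u_0\|_\Lip\le C_L\|u_0\|_{\Bo}$. Sum \eqref{up} and \eqref{down} over $j\ge0$. The terms of \eqref{norm} that are missing on the left are at most $C_LM$ and $C_L|t|M^2\le C_LLM$, respectively. This proves \eqref{two}, and with it the equivalence of (1) and (2) in Theorem \ref{main}. A solution in $L^\infty(0,T;\Bo)$ is a Lipschitz solution, so the nonexistence statement follows from Lemma \ref{lip}(2).

\emph{Step 2: convergence at one time.} Let $u_0^n\to u_0$ in $\Bo$ and $t_n\to t\in I(u_0)$, and write $q_n=u^n_{0x}$. By Lemma \ref{lip}(1), $t_n\in I(u_0^n)$ for large $n$, the corresponding numbers $M$ and $L$ are bounded, and $u^n(t_n)\to u(t)$ in $C^1_u$. Also $q_n^2\to q^2$ in $L^\infty$. Summing \eqref{up} and \eqref{down} over $j\ge N$ and using \eqref{tail}, we obtain:
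\begin{itemize}
\item[(a)] if $u_0\in A$ and $q_n^2\to q^2$ in $\Bz$, then $u^n(t_n)\to u(t)$ in $\Bo$;
\item[(b)] if $t\ne0$, $u(t)\in\Bo$ and $u^n(t_n)\to u(t)$ in $\Bo$, then $u_0\in A$ and $q_n^2\to q^2$ in $\Bz$.
\end{itemize}
In particular, (1) and (2) in Theorem \ref{well} are equivalent.

\emph{Step 3: the flow on $A$.} In the situation of (a), fix $s\ne0$ with $t+s\in I(u_0)$. Then $u^n(t_n)\to u(t)$ and $u^n(t_n+s)\to u(t+s)$ in $\Bo$. By uniqueness we can apply (b) to the data $u^n(t_n)$ and the time $s$. It gives $u(t)\in A$ and $u_x^n(t_n)^2\to u_x(t)^2$ in $\Bz$. Thus $(t,u_0)\mapsto u(t)$ is jointly continuous from $\{(t,u_0):u_0\in A,\ t\in I(u_0)\}$ into the metric space $A$. This proves (1)$\Rightarrow$(3) in Theorem \ref{well}.

It also proves (1)$\Rightarrow$(3) in Theorem \ref{main}, once we note that $u_t=-uu_x-\mathcal P_x\in C(I;\Bz)$. This follows from \eqref{mult}, since $u$ and $\mathcal P_x$ belong to $C(I;W^{1,\infty})$. In both theorems (3)$\Rightarrow$(2) is immediate.
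\end{proof}

\section{Ill-posedness}

\subsection{Explicit data and the rate of norm inflation}

For $x_0\in\R$, let $J_j(x_0)$ be the interval of length $2^{-j}$ centered at $x_0$, and put
$$\Sigma_N(f,x_0)=\sum_{j=0}^N2^jD(f,J_j(x_0)).$$
This is a continuous seminorm on $L^\infty$, and $\Sigma_N(f,x_0)\le C\|f\|_{\Bz}$ by \eqref{norm}.

Our building block is a smoothed step multiplied by an oscillation, an idea taken from \cite{gyy}. Fix a nondecreasing function $g$ with $g(-\infty)=0$, $g(+\infty)=1$ and $g'(0)>0$, such that $g'$ is a Schwartz function with spectrum in $[-\frac1{24},\frac1{24}]$. (Take for $g'$ the square of a suitable real function.) Let $\kappa=\frac{17}{12}$ and $W(x)=g(x)\sin\kappa x$.

\begin{lemm}\label{data}
Let $(\alpha_k)_{k\ge0}$ be nonnegative and summable, with $\alpha_k\alpha_{k+1}=0$ for all $k$. Put
$$f_\alpha(x)=\sum_{k\ge0}\alpha_k2^{-k}W(2^kx),\qquad\mathcal H(x)=\frac{\kappa^2}2\sum_{k\ge0}\alpha_k^2\,g^2(2^kx).$$
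Then $\Delta_{-1}f_\alpha=0$ and $2^k\|\Delta_kf_\alpha\|_\infty=\alpha_k$ for $k\ge0$. Moreover,
\begin{equation}\label{low}
\|(f_\alpha')^2-\mathcal H\|_{\Bz}\le C\|\alpha\|_{\ell^1}^2,\qquad\Sigma_N\big((f_\alpha')^2,0\big)\ge c\sum_{k\le N}k\alpha_k^2-C\|\alpha\|_{\ell^1}^2.
\end{equation}
\end{lemm}

\begin{proof}
The spectrum of $W$ lies in $\frac43<|\zeta|<\frac32$, and $\|W\|_\infty=1$. So $\Delta_kf_\alpha$ is the $k$th term of the series, which proves the first assertion. Next, $(W')^2=\frac{\kappa^2}2g^2+Z$, where
$$Z=\tfrac{\kappa^2}2g^2\cos2\kappa x+\kappa gg'\sin2\kappa x+(g')^2\sin^2\kappa x.$$
The functions $Z$ and $Z'$ are bounded. Also $Z$ has a bounded primitive: integrate the first term by parts, and note that the other two are integrable. By \eqref{Dbasic}, $d_j(Z(2^k\cdot))\le C2^{-|j-k|}$, so $\|Z(2^k\cdot)\|_{\Bz}\le C$. Since $\alpha_k\alpha_{k+1}=0$, \eqref{bony} gives
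$$(f_\alpha')^2=2T_{f_\alpha'}f_\alpha'+\mathcal H+\sum_k\alpha_k^2Z(2^k\cdot),$$
and the first estimate in \eqref{low} follows.

Taking for $K$ the right half of $J_j(0)$, we get
$$D(\mathcal H,J_j(0))\ge\frac12\int_0^{2^{-j-1}}\big(\mathcal H(x)-\mathcal H(-x)\big)\,\ud x\ge c\,2^{-j}\sum_{k\ge j}\alpha_k^2.$$
Indeed, $g^2(2^kx)-g^2(-2^kx)$ is nonnegative for $x\ge0$, and is at least $g^2(\frac14)-g^2(-\frac14)>0$ when $k\ge j$ and $x\ge2^{-j-2}$. Multiply by $2^j$, sum over $j\le N$, and use the first estimate.
\end{proof}

For an explicit example, take
\begin{equation}\label{ex}
\alpha_k=n^{-2}\ \text{ if }k=2n^3,\ n\ge1,\qquad\alpha_k=0\ \text{ otherwise}.
\end{equation}
Then $\sum k\alpha_k^2=\infty$, so $f_\alpha\in\Bo\setminus A$. Fix $\theta\in C_c^\infty$ with $\theta=1$ on $[-1,1]$. Since $\Sigma_N(\cdot,0)$ involves only the interval $[-\frac12,\frac12]$, also $\varepsilon\theta f_\alpha\notin A$ for every $\varepsilon>0$. These are arbitrarily small, compactly supported data without a solution in $\Bo$.

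\begin{proof}[\rm\textbf{Proof of Corollary \ref{size}}]
Suppose that $2^j\|\Delta_ju_0\|_\infty\le\alpha_j$. For $|j-k|\le1$, the product $\Delta_jq\,\Delta_kq$ has spectrum in a ball of radius $C2^j$, so its $\Bz$ norm is at most $C(j+2)\alpha_j\alpha_k$. By \eqref{bony},
\begin{equation}\label{sq}
\|q^2\|_{\Bz}\le C\|\alpha\|_{\ell^1}^2+C\sum_j(j+2)\alpha_j^2.
\end{equation}
With Theorem \ref{main}, this proves sufficiency in (1). If $\sum j\alpha_j^2=\infty$, keep only the even or only the odd indices $j\ge0$, so that the sum still diverges. Lemma \ref{data} then gives an admissible datum outside $A$.

For (2), Lemma \ref{lip}(3) allows us to use \eqref{two} with an absolute constant $L$. The upper bound follows from \eqref{sq}. For the lower bound take $u_0=\varepsilon2^{-N}W(2^N\cdot)$. By \eqref{low} and \eqref{two}, $\|u(t)\|_{\Bo}\ge c|t|\varepsilon^2N-C\varepsilon$. By Lemma \ref{lip}(3), also $\|u(t)\|_{\Bo}\ge c\|u(t)\|_\Lip\ge c'\varepsilon$. A convex combination of these two inequalities gives the claim.
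\end{proof}

\subsection{Generic loss of regularity}

To use Lemma \ref{key} after wave breaking, we must control the zero set of $b(t,\cdot)$. The identity \eqref{laxid} below is a Lagrangian form of the Lax pair of \cite{ch}. We verify it directly, since $u_{xx}$ need not be a function.

\begin{lemm}\label{lax}
Let $u_0\in C^1_u$ and $T\ne0$. If $b(T,\cdot)$ vanishes on a nonempty open interval $\Omega$, then $q$ is of class $C^1$ on a nonempty open subinterval of $\Omega$.
\end{lemm}

\begin{proof}
For $\lambda\in\mathbb C$ put $V^\lambda=V+\lambda U+\lambda^2$. Let $\Phi$ and $\Psi$ solve $\psi_{tt}=V^\lambda\psi$ with the same initial values as $a$ and $b$, respectively. Picard iteration in the Banach algebra $C^1_u$ shows that, at each time, $\Phi,\Psi,\Psi_t$ are entire functions of $\lambda$ with values in $C^1_u$. The derivative $\Psi_\xi$ has zero initial data and, by \eqref{con}, satisfies
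$$(\Psi_\xi)_{tt}=V^\lambda\Psi_\xi+V^\lambda_\xi\Psi,\qquad2V^\lambda_\xi=4(U+\lambda)zw-Qz^2.$$
Let $\Xi=z\Psi_t-w\Psi$ and $\Gamma=z\Xi$. From \eqref{sys} we get
$$\Xi_t=\lambda(U+\lambda)z\Psi,\qquad\Gamma_t=w\Xi+\lambda(U+\lambda)z^2\Psi.$$
Differentiating once more and using $z^2\Psi_t=\Gamma+zw\Psi$, we find
$$\Gamma_{tt}=V\Gamma-\lambda Qz^2\Psi+\lambda(U+\lambda)(3zw\Psi+z^2\Psi_t)=V^\lambda\Gamma+2\lambda V^\lambda_\xi\Psi.$$
So $\Gamma-2\lambda\Psi_\xi$ solves $\psi_{tt}=V^\lambda\psi$ with initial data $(1,\frac12q)$. That is,
\begin{equation}\label{laxid}
z^2\Psi_t-zw\Psi-2\lambda\Psi_\xi=\Phi+\tfrac12q\Psi.
\end{equation}

Now let $t=T$ and $\xi\in\Omega$. Since $b=0$, \eqref{ab} gives $z=a$, $ab_t=1$ and $zw=aa_t+\frac12q$. Hence \eqref{laxid} becomes
\begin{equation}\label{lax2}
q\Psi+2\lambda\Psi_\xi=a^2\Psi_t-aa_t\Psi-\Phi.
\end{equation}
Write $\Psi(T,\xi)=\sum_k\Psi_k(\xi)\lambda^k$, with $\Psi_k\in C^1_u$. For large real $\lambda$ we have $V^\lambda>0$ on $[0,T]\times\R$, and therefore $\Psi(T,\xi)\ne0$. Thus there is a least $k$ such that $\Psi_k\not\equiv0$ on $\Omega$. Here $k\ge1$, because $\Psi_0=b(T,\cdot)$. Since $\Psi_{k-1}$ vanishes on $\Omega$, the coefficient of $\lambda^k$ on the left of \eqref{lax2} is $q\Psi_k$. The coefficient on the right is a $C^1$ function. Hence $q$ is $C^1$ on the nonempty open set $\{\xi\in\Omega:\Psi_k(\xi)\ne0\}$.
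\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{ill}}]
For $x_0\in\R$ put $f_N(x)=2^{-N}\theta(x-x_0)W(2^N(x-x_0))$. These functions are smooth, compactly supported and bounded in $\Bo\cap H^1$. Let $v\in W^{2,\infty}$ and $0<\delta\le1$. By \eqref{mult}, the functions $(v')^2+2\delta v'f_N'$ are bounded in $\Bz$. So \eqref{low} gives
\begin{equation}\label{pert}
\Sigma_N\big((v'+\delta f_N')^2,x_0\big)\ge c\delta^2N-C_v.
\end{equation}
Note also that for every $u_0\in X$ the functions $S_nu_0$ are smooth, belong to $X\cap W^{2,\infty}$, and converge to $u_0$ in $X$.

(1) Take $u_0^n=S_nu_0+n^{-1}f_{N_n}\in A$, with $N_n$ so large that $\|(u^n_{0x})^2\|_{\Bz}\ge n^2$. This is possible by \eqref{pert}. By Lemma \ref{lip}(1), \eqref{two} applies with a fixed $L$ for all $t\in I_0\setminus\{0\}$ and all large $n$. For $|t|\ge1/n$ it gives $\|u^n(t)\|_{\Bo}\ge cn-C$.

(2) Define
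$$\mathcal G=\bigcap_{x_0\in\mathbb Q}\ \bigcap_{n\ge1}\ \big\{u_0\in X:\ \Sigma_N(u_{0x}^2,x_0)>n\gamma_{2N}\text{ for some }N\ge1\big\}.$$
Each set in the intersection is open. It is dense by \eqref{pert}, because $\gamma_{2N}=o(N)$. By Baire's theorem, $\mathcal G$ is a dense $G_\delta$.

Let $u_0\in\mathcal G$. Then $q$ is $C^1$ on no interval, since otherwise \eqref{Dbasic} would make $\Sigma_N(q^2,x_0)$ bounded in $N$ for some rational $x_0$. Let $t\ne0$, and let $f=u(t)$ on a nonempty open interval $\mathcal O$. The preimage of $\mathcal O$ under $y(t,\cdot)$ is an open interval on which $z(t,\cdot)\not\equiv0$. By Lemma \ref{lax}, it contains a compact interval $\Omega$ of positive length on which neither $z(t,\cdot)$ nor $b(t,\cdot)$ vanishes. Choose a rational $x_0$ in the interior of $\Omega$, and an integer $\nu\ge0$ with $y_\xi(t,\cdot)\le2^\nu$. For all large $j$ we have $J_j(x_0)\subset\Omega$, and Lemma \ref{key} gives
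$$2^jD(q^2,J_j(x_0))\le C\big(d_{j-\nu}(f')+d_j(q)+2^{-j}\big).$$
Since $q\in\Bz$, it follows that
\begin{equation}\label{sig}
\Sigma_N(q^2,x_0)\le C+C\sum_{j=0}^Nd_j(f'),
\end{equation}
with $C$ independent of $N$.

Suppose that \eqref{loss} fails. Then $\sum_{k\le N}\|\Delta_kf'\|_\infty\le C\gamma_N$ for all $N\ge1$. In particular $\|\Delta_kf'\|_\infty\le Ck$ for $k\ge1$. By \eqref{dj},
$$\sum_{j=0}^Nd_j(f')\le C\gamma_{2N}+C\sum_{k>2N}2^{N-k}k\le C\gamma_{2N}.$$
Together with \eqref{sig}, this contradicts $u_0\in\mathcal G$.
\end{proof}

\subsection{Regular times after wave breaking}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{late}}]
(1) On a bounded time interval, $b_{tt}$ is bounded and $|b|+|b_t|\ge c>0$ by \eqref{ab}, uniformly in $\xi$. For $s,t$ in this interval with $|s-t|\le1$, Taylor's formula gives
$$c|s-t|\le2\big(|b(s,\xi)|+|b(t,\xi)|\big)+C|s-t|^2.$$
So $b(s)^2+b(t)^2$ has a positive lower bound on $\R$ whenever $s\ne t$ are close enough. If two such times belonged to $\mathcal T$, then Proposition \ref{all} and \eqref{mult} would give
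$$q^2=\frac{b(s)}{b(s)^2+b(t)^2}\,b(s)q^2+\frac{b(t)}{b(s)^2+b(t)^2}\,b(t)q^2\in\Bz,$$
contrary to $u_0\notin A$.

(2) Since $q$ is uniformly continuous, it tends to zero at infinity together with $u_0$. The condition that $U$, $z-1$ and $w$ vanish at infinity defines a closed affine subspace of $Y$. On it $P$ and $Q$ also vanish at infinity, so the vector field of \eqref{sys} is tangent to it and it is invariant. Hence $z(s,\xi)\to1$ as $|\xi|\to\infty$, locally uniformly in $s$.

Suppose that $t\in\mathcal T\setminus\{0\}$. By Lemma \ref{lip}(4), $z(t,\cdot)$ has no zero, and $z(0,\cdot)=1$. The zeros of $z(\cdot,\xi)$ are simple, so their number in $[0,t]$ is locally constant in $\xi$. This number is zero for large $|\xi|$, hence for all $\xi$. Therefore $z$ has a positive lower bound on $[0,t]\times\R$, that is, $t\in I(u_0)$. This contradicts Theorem \ref{main}.

(3) First solve \eqref{sys} with the datum $v(x)=\varepsilon\sin(x/\varepsilon)$, $0<\varepsilon<1$, and put $\ell=2\pi\varepsilon$. By uniqueness, $y-\xi,U,z,w$ are $\ell$-periodic and $U$ is odd. By \eqref{con}, at all times $z^2$ has mean $1$ and $h$ has mean $\frac12(1+\varepsilon^2)$. Hence $|U|\le\int_0^\ell|2zw|\,\ud\xi\le\ell$. The nonnegative function $U^2z^2+2w^2=\frac12(h+U^2z^2)$ therefore has mean $\frac14+O(\varepsilon^2)$. Since $y$ is nondecreasing, $|y(\xi)-y(\eta)|$ differs from $|\xi-\eta|$ by at most $\ell$. Splitting the integral for $P$ into periods, we obtain
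$$P=\tfrac14+O(\varepsilon),\qquad V=-\tfrac18+O(\varepsilon),$$
uniformly in $(t,\xi)$. With $\omega=8^{-1/2}$ it follows that, on bounded time intervals,
$$a=\cos\omega t+O(\varepsilon),\qquad b=\omega^{-1}\sin\omega t+O(\varepsilon).$$
As $z=a+\frac12bv'$ and $|v'|\le1$, we can fix $0<t_1<\pi/\omega<t_2$, and then $\varepsilon$, so that
\begin{equation}\label{open}
\sup_{[t_1,t_2]\times\R}z<-\tfrac12,\qquad b(t_1,0)>0>b(t_2,0).
\end{equation}

Now take $u_0=v+\delta f_\alpha$, with $\alpha$ as in \eqref{ex}. By continuous dependence, \eqref{open} remains true for this datum if $\delta>0$ is small. Choose $T\in(t_1,t_2)$ with $b(T,0)=0$. By \eqref{mult} and \eqref{low}, we have $q^2-\delta^2\mathcal H\in\Bz$ and $\mathcal H\notin\Bz$. Thus $u_0\notin A$.

On the other hand, $\mathcal H$ is bounded and continuous, is $C^1$ away from $0$, and satisfies
$$|\xi\mathcal H'(\xi)|\le\kappa^2\sum_k\alpha_k^2\,|2^k\xi|\,g'(2^k\xi)\le C.$$
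Since $|b(T,\xi)|\le C|\xi|$, the product $b(T,\cdot)\mathcal H$ belongs to $W^{1,\infty}\subset\Bz$. Hence $b(T,\cdot)q^2\in\Bz$. By \eqref{open} and Proposition \ref{all}, $T\in\mathcal T$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{book} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{bl} J. Bourgain and D. Li, Strong illposedness of the incompressible Euler equation in integer $C^m$ spaces, \emph{Geom. Funct. Anal.} 25 (2015), 1--86.

\bibitem{bc} A. Bressan and A. Constantin, Global conservative solutions of the Camassa-Holm equation, \emph{Arch. Ration. Mech. Anal.} 183 (2007), 215--239.

\bibitem{ch} R. Camassa and D. D. Holm, An integrable shallow water equation with peaked solitons, \emph{Phys. Rev. Lett.} 71 (1993), 1661--1664.

\bibitem{ce} A. Constantin and J. Escher, Wave breaking for nonlinear nonlocal shallow water equations, \emph{Acta Math.} 181 (1998), 229--243.

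\bibitem{d1} R. Danchin, A few remarks on the Camassa-Holm equation, \emph{Differential Integral Equations} 14 (2001), 953--988.

\bibitem{d2} R. Danchin, A note on well-posedness for Camassa-Holm equation, \emph{J. Differential Equations} 192 (2003), 429--444.

\bibitem{gyy} Y. Guo, W. Ye and Z. Yin, Ill-posedness for the Cauchy problem of the Camassa-Holm equation in $B^1_{\infty,1}(\R)$, arXiv:2112.10081.

\bibitem{glmy} Z. Guo, X. Liu, L. Molinet and Z. Yin, Ill-posedness of the Camassa-Holm and related equations in the critical space, \emph{J. Differential Equations} 266 (2019), 1698--1707.

\bibitem{hr} H. Holden and X. Raynaud, Global conservative solutions of the Camassa-Holm equation: a Lagrangian point of view, \emph{Comm. Partial Differential Equations} 32 (2007), 1511--1549.

\bibitem{lee} J. M. Lee, Global Lagrangian solutions of the Camassa-Holm equation, arXiv:1710.05484.

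\bibitem{lp} J. M. Lee and S. C. Preston, Local well-posedness of the Camassa-Holm equation on the real line, arXiv:1612.00921.

\bibitem{lygz} J. Li, Y. Yu, Y. Guo and W. Zhu, Ill-posedness for the Camassa-Holm equation in $B^1_{p,1}\cap C^{0,1}$, arXiv:2201.02839.

\bibitem{lyz1} J. Li, Y. Yu and W. Zhu, Ill-posedness of the Novikov equation in the critical Besov space $B^1_{\infty,1}(\R)$, arXiv:2210.02677.

\bibitem{lyz2} J. Li, Y. Yu and W. Zhu, Ill-posedness for the periodic Camassa-Holm type equations in the end-point critical Besov space $B^1_{\infty,1}$, arXiv:2303.05671.

\bibitem{lps} F. Linares, G. Ponce and T. C. Sideris, Properties of solutions to the Camassa-Holm equation on the line in a class containing the peakons, arXiv:1609.06212.

\bibitem{lyy} Z. Luo, W. Ye and Z. Yin, A complete characterization of wave breaking for the Camassa-Holm equation, arXiv:2612.09972.

\bibitem{mi} G. Misio{\l}ek, Classical solutions of the periodic Camassa-Holm equation, \emph{Geom. Funct. Anal.} 12 (2002), 1080--1104.

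\bibitem{sy} W. Shan and X.-S. Yang, Sharp regularity for the periodic Camassa-Holm equation in critical Triebel-Lizorkin spaces, arXiv:2608.04619.

\bibitem{tr} H. Triebel, \emph{Theory of Function Spaces II}, Birkh\"auser, 1992.

\bibitem{yyg} W. Ye, Z. Yin and Y. Guo, A new result for the local well-posedness of the Camassa-Holm type equations in critical Besov spaces $B^{1+1/p}_{p,1}$, $1\le p<+\infty$, arXiv:2101.00803.

\bibitem{zy} Q. Zhang and K. Yan, Sharp well-posedness and ill-posedness of the Camassa-Holm equation in critical Triebel-Lizorkin spaces, arXiv:2607.08895.

\end{thebibliography}

\end{document}
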